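\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
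\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Classes of Ulrich bundles on intersections of two quadrics]{Classes and moduli components of Ulrich bundles on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which classes in the Grothendieck group of a smooth intersection of two quadrics are represented by Ulrich bundles, and which by stable ones. For odd-dimensional quadrics, the connected components of the moduli space are indexed by an explicit set of lattice points in a polytope. This counts the components in every rank and confirms a prediction of Jung, Lee and Moon. For even-dimensional quadrics, every determinant of the right degree occurs on the associated hyperelliptic curve, except in the minimal rank, where exactly a theta divisor is missed.
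\end{abstract}

\maketitle

\section{Introduction}

A vector bundle \(\cE\) on a smooth projective variety \(X\subset\PP^N\) is called \textbf{Ulrich} when the twists \(\cE(-1),\dots,\cE(-\dim X)\) have no cohomology \cite{ES03}. The first problem about such bundles is to find their ranks. A finer problem is to find their classes in the Grothendieck group \(K_0(X)\), and with them the components of their moduli spaces. We solve the finer problem for smooth intersections of two quadrics of dimension at least two.

\subsection{Intersection of two quadrics}

Let \(g\ge2\), let \(n\in\{2g+1,2g+2\}\), and let \(X=X^{n-3}\subset\PP^{n-1}\) be a smooth intersection of two quadrics. The pencil of quadrics through \(X\) has \(n\) singular members, and these define a curve \(\pi:\cC\to\PP^1\). For even \(n\), it is the hyperelliptic curve \(C\) of genus \(g\) branched at these \(n\) points. For odd \(n\), it is the root stack \(\PP^1_{2g+1}\) with a stabilizer of order two at each of them.

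By work of Kuznetsov \cite{Kuz08}, Eisenbud--Schreyer \cite{ES25} and Jung--Lee--Moon \cite{JLM26}, an Ulrich bundle \(\cE\) on \(X\) corresponds to a semistable bundle \(\cF_\cE\) on \(\cC\); see Theorem~\ref{thm:dictionary}. If \(\cF_\cE\) has rank \(r\), then \(\cE\) has rank \(r2^{g-2}\) for even \(n\) and \(r2^{g-3}\) for odd \(n\). The main theorems of \cite{JLM26} say that indecomposable Ulrich bundles exist exactly when \(r\ge2\) and \(r(n-g)\) is even, and that the moduli stack is open in a stack of bundles on \(\cC\). We write \(\cU_\rho(X)\) and \(\rU_\rho(X)\) for the stack and the good moduli space of Ulrich bundles of rank \(\rho\).

For odd \(n\), the moduli space is disconnected. Jung, Lee and Moon construct \(\binom{2g+1}{g+1}\) components for \(r=2\), and they leave the number of components open for every \(r\). Their computations for small \(g\) led them to expect the following.

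\begin{conjecture}[{\cite[\S1.1, Remark~7.13]{JLM26}}]\label{conj:JLM}
Every connected component of \(\rU_{2\cdot2^{g-3}}(X^{2g-2})\) is obtained from one of these \(\binom{2g+1}{g+1}\) components by twisting with a line bundle of degree zero on \(\cC\).
\end{conjecture}

Our first result concerns even-dimensional quadrics. Here the class of \(\cE\) in \(K_0(X)\) is equivalent to the pair \((r,\det\cF_\cE)\).

\begin{theoremletter}\label{thm:A}
Let \(X=X^{2g-1}\subset\PP^{2g+1}\), and let \(r\ge2\) with \(rg\) even. Consider the morphism
\[
\rU_{r2^{g-2}}(X)\longrightarrow\Pic^{r(g-2)/2}(C),\qquad \cE\longmapsto\det\cF_\cE .
\]
\begin{enumerate}
\item If \(r=2\), its image is the complement of a translate of the theta divisor.
\item If \(r\ge3\), it is surjective.
\end{enumerate}
Each nonempty fiber is irreducible of dimension \((r^2-1)(g-1)\), and its general point is a stable bundle.
\end{theoremletter}

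For odd-dimensional quadrics, let \(v_i(\cF)\) be the trace of the nontrivial element of the \(i\)-th stabilizer on the fiber of a bundle \(\cF\). In terms of parabolic multiplicities, \(v_i=r-2m_i\). We call \(v(\cF)\in\ZZ^{2g+1}\) the \textbf{type} of \(\cF\), and the type of \(\cE\) is that of \(\cF_\cE\). The class of \(\cE\) in \(K_0(X)\) is equivalent to the pair \((r,v)\). Let \(\Sigma_r\) be the set of \(v\in\ZZ^{2g+1}\) such that
\begin{equation}\label{eq:congruences}
v_i\equiv r\pmod 2,\qquad |v_i|\le r,\qquad \sum_i v_i\equiv rg\pmod 4,
\end{equation}
and such that \(\|v\|_1:=\sum_i|v_i|\) satisfies
\begin{equation}\label{eq:polytope}
\|v\|_1\le rg,\qquad\text{with equality if } r\le3 .
\end{equation}
This set is nonempty exactly when \(r\ge2\) and \(r(g+1)\) is even.

\begin{theoremletter}\label{thm:B}
Let \(X=X^{2g-2}\subset\PP^{2g}\), and let \(r\ge1\).
\begin{enumerate}
\item An Ulrich bundle of rank \(r2^{g-3}\) and type \(v\) exists if and only if \(v\in\Sigma_r\).
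\item For \(v\in\Sigma_r\), these bundles form a smooth irreducible stack \(\cU_{r,v}\). The stacks \(\cU_{r,v}\) are the connected components of \(\cU_{r2^{g-3}}(X)\).
\item The component \(\cU_{r,v}\) contains a stable bundle, with exactly the following exceptions:
\begin{enumerate}
\item \(g=3\), \(r\ge4\), and three entries of \(v\) are \(\pm r\);
\item \(g=2\), \(r\ge4\), and \(|v_i|+|v_j|>r\) for some \(i\ne j\);
\item \(g=2\), \(r\ge8\), and \(v\) is \((r,0,0,0,0)\) or \((\frac r2,\frac r2,\frac r2,\frac r2,0)\) up to signs and order.
\end{enumerate}
Outside these cases, its good moduli space has dimension
\[1+\tfrac14\Bigl((2g-3)r^2-\sum_i v_i^2\Bigr).\]
\end{enumerate}
\end{theoremletter}

Counting the points of \(\Sigma_r\) answers the question left open in \cite{JLM26}.

\begin{corollary}\label{cor:count}
Conjecture~\ref{conj:JLM} holds. For \(r\ge2\) with \(r(g+1)\) even, the number of connected components of \(\rU_{r2^{g-3}}(X^{2g-2})\) is
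\[
\begin{cases}
2^g\binom{2g+1}{g}, & r=2,\\[4pt]
4^g\binom{2g+1}{(g-1)/2}, & r=3,\\[4pt]
[x^{rg/2}]\ (1+2x+\dots+2x^{r/2})^{2g+1}/(1-x^2), & r\ge4\text{ even},\\[4pt]
4^g\,[x^{((r-2)g-1)/2}]\ (1+x+\dots+x^{(r-1)/2})^{2g+1}/(1-x), & r\ge5\text{ odd},
\end{cases}
\]
where \([x^d]\) denotes the coefficient of \(x^d\).
\end{corollary}

The indecomposable bundles with \(r\ge4\) in \cite[Theorem~B]{JLM26} are built as iterated extensions, so they are strictly semistable. Theorem~\ref{thm:B} provides stable ones.

\begin{corollary}\label{cor:stable}
Every rank of an Ulrich bundle on \(X^{2g-2}\) is the rank of a stable Ulrich bundle.
\end{corollary}

\subsection{Known results}

Ulrich bundles of minimal rank were first constructed in all dimensions in \cite{ES25}. The bundles with \(r=2,3\) in \cite{JLM26} have types in \(\Sigma_2\) and \(\Sigma_3\). Thus, for these two values of \(r\), the new assertion in Theorem~\ref{thm:B}(1) is that no other type occurs. For larger \(r\), direct sums and extensions of these bundles do not reach all types. For example, when \(g=3\), the vector \((5,5,1,1,1,1,1)\) lies in \(\Sigma_5\) but not in \(\Sigma_2+\Sigma_3\).

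More is known for \(g=2\). On del Pezzo surfaces, Coskun, Kulkarni and Mustopa \cite{CKM13} characterize the first Chern classes of Ulrich bundles by the existence of theta divisors for certain kernel bundles. They also identify the Ulrich line bundles with classes of rational normal curves, which on \(X^2\) account for the forty points of \(\Sigma_2\). On \(X^3\), the moduli spaces were described by Cho, Kim and Lee \cite{CKL21}. Qin \cite{Qin18} compactified the rank-two space by instanton sheaves and obtained a \(\PP^3\)-bundle over the Jacobian.

\subsection{Outline of proof}

Ulrich bundles correspond to bundles \(\cF\) on \(\cC\) with \(\rH^\bullet(\cF\otimes\cR)=0\), where \(\cR\) is the Raynaud bundle. We recall this in \S\ref{sec:prelim}. We use this correspondence from \cite{JLM26}, but not the existence theorems proved there.

The special behavior for \(r\le3\) has a single cause, found in \S\ref{sec:Raynaud}. There is a line bundle \(\kappa\) such that \(\cG\otimes\cR\) has a section for every rank-two bundle \(\cG\) with determinant \(\kappa\). Bivectors in dimension at most three are decomposable, so for \(r\le3\) any section of \(\bigwedge^2\cF\otimes\kappa^{-1}\) is an obstruction.

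For existence, \S\ref{sec:criterion} deforms a direct sum of line bundles along a cycle of extension classes. Each link of the cycle is checked by a Vandermonde determinant. In \S\ref{sec:existence}, we find enough cycles to realize every class that is not obstructed. Stability is treated in \S\ref{sec:proofB}.

We work over an algebraically closed field \(k\) of characteristic zero, and \(g\ge2\) throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clifford modules}\label{ssec:Clifford}

Write \(X\subset\PP V\), and let \(S=k[s,t]\) with \(\deg s=\deg t=2\). In a suitable basis \(e_1,\dots,e_n\) of \(V\), the pencil is given by the symmetric form
\[b(e_i,e_j)=\delta_{ij}(s+\lambda_it)\]
with distinct \(\lambda_i\) \cite{Rei72}. It degenerates at the points \(p_i=[-\lambda_i:1]\). Let \(\Cl\) be the graded \(S\)-algebra generated by \(V\) in degree one, with relations \(ww'+w'w=2b(w,w')\). For \(p\in\PP^1\), we write \(b_p\) and \(\Cl_p\) for the specializations at a representative of \(p\). The even part of \(\Cl\) defines a sheaf of algebras \(\cC\ell_0\) on \(\PP^1\).

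For a \(b\)-isotropic subspace \(T\subset V\), set
\[M_T:=\Cl/T\,\Cl ,\]
and let \(\cM_T\) be the right \(\cC\ell_0\)-module defined by its even part. The subspace \(T\) generates an exterior algebra in \(\Cl\). Hence the usual monomial basis of a Clifford algebra gives the following fact, valid for any symmetric form.
\begin{quote}
\((\ast)\) If \(w_1,\dots,w_d\in V\) project to a basis of \(V/T\), then the ordered monomials \(w_I\), for \(I\subset\{1,\dots,d\}\), form an \(S\)-basis of \(M_T\). The same holds over \(k\) for \(\Cl_p/T\,\Cl_p\) when \(T\) is \(b_p\)-isotropic.
\end{quote}
In particular, \(\cM_T\cong\bigoplus_d\bigwedge^{2d}(V/T)\otimes\cO_{\PP^1}(-d)\) as a vector bundle.

Fix a \(b\)-isotropic subspace \(U\) of the maximal dimension \(g\), and put
\[W:=V/U,\qquad m:=\dim W=n-g .\]
Then \(M_U\) is the Raynaud module of \cite{JLM26}. Indeed, by \cite[Proposition~8.5]{JLM26}, that module is generated by an element annihilated by \(U\), and it has the same Hilbert series as \(M_U\).

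\subsection{Reduction to curves}

If \(n\) is even, \(\pi_*\cO_C\) is the center of \(\cC\ell_0\). The \textbf{Raynaud bundle} \(\cR\) is the \(\cO_C\)-module with \(\pi_*\cR=\cM_U\). It has rank \(2^g\) and slope \(g/2\) \cite[Proposition~4.5]{ES25}.

If \(n\) is odd, the element \(y=e_1\cdots e_n\) is central in \(\Cl\), and \(\cC\) is the stacky Proj of \(S[y]\). Let \(z_i\) be the stacky point over \(p_i\). It has degree \(1/2\), and the divisor of \(y\) is \(\sum z_i\). The line bundle \(\cO_\cC(1)\) has degree \(1/2\) and type \((-1,\dots,-1)\). The Raynaud bundle is the sheaf associated with the \(S[y]\)-module \(M_U\), so \(\pi_*\cR=\cM_U\) and \(\rH^0(\cR(j))=(M_U)_j\). It has rank \(2^g\), slope \(g/4\) and type \(0\). See \cite[\S2.6, Proposition~8.2, Corollary~8.12]{JLM26}.

We call a vector bundle \(\cF\) on \(\cC\) \textbf{orthogonal} if \(\rH^\bullet(\cF\otimes\cR)=0\). The next statement collects \cite[Proposition~5.2, Corollary~5.3, \S6, Theorem~7.4, Proposition~7.11]{JLM26}, which build on \cite{Kuz08, ES25}.

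\begin{theorem}\label{thm:dictionary}
\begin{enumerate}
\item The functor \(\cF\mapsto\pi_*(\cF\otimes\cR)\) is a Morita equivalence from coherent sheaves on \(\cC\) to coherent right \(\cC\ell_0\)-modules.
\item There is a fully faithful Fourier--Mukai functor \(\Phi:\mathrm D^b(\cC)\to\mathrm D^b(X)\) such that \(\cF\mapsto\Phi(\cF)(1)\) identifies the stack of orthogonal bundles of rank \(r\) with \(\cU_{r2^{g-2}}(X)\) for even \(n\), and with \(\cU_{r2^{g-3}}(X)\) for odd \(n\).
\item Orthogonal bundles are semistable, and their Jordan--H\"older factors are orthogonal. The correspondence in \textup{(2)} preserves stability and Jordan--H\"older filtrations.
\end{enumerate}
\end{theorem}

We denote the inverse of the correspondence by \(\cE\mapsto\cF_\cE\). For even \(n\), Riemann--Roch shows that \(\cF\) is orthogonal if and only if it has slope \((g-2)/2\) and \(\rH^0(\cF\otimes\cR)=0\).

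\subsection{Bundles on the root stack}\label{ssec:root}

Suppose that \(n\) is odd. Types multiply coordinatewise under tensor product. The group \(\Pic(\cC)\) is generated by the \(\cO(z_i)\), with \(\cO(2z_i)\cong\pi^*\cO(1)\), and a line bundle is determined by its degree and type. The types of the line bundles of degree zero are the sign vectors with an even number of minus signs.

If \(\cF\) has rank \(r\) and type \(v\), then \(\deg\pi_*\cF=\deg\cF-\frac14\sum(r-v_i)\). Therefore
\begin{equation}\label{eq:RR}
\chi(\cF)=\deg\cF-\frac{2g-3}{4}\,r+\frac14\sum_iv_i .
\end{equation}
It follows that \(\cF\) is orthogonal if and only if it has slope \((g-3)/4\) and \(\rH^0(\cF\otimes\cR)=0\). For bundles \(\cF',\cF''\) of equal slope, with ranks \(r',r''\) and types \(v',v''\), we also obtain
\begin{equation}\label{eq:Euler}
\chi(\cF',\cF'')=\tfrac14\bigl(v'\cdot v''-(2g-3)r'r''\bigr).
\end{equation}

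A bundle on \(\cC\) is the same as a bundle on \(\PP^1\) with a subspace of each fiber over a point \(p_i\). Thus the stack of bundles of fixed rank, degree and type is an iterated Grassmann bundle over a stack of bundles of fixed rank and degree on \(\PP^1\). It is smooth and irreducible, of dimension \(-\chi(\cF,\cF)\).

\section{Raynaud bundle}\label{sec:Raynaud}

This section establishes three properties of \(\cR\): its behavior under twists, a nonvanishing theorem, and a splitting adapted to \(m\) points of \(\cC\).

\subsection{Isotropic subspaces and twists}

For a \(b\)-isotropic subspace \(T\), Theorem~\ref{thm:dictionary}(1) gives a sheaf \(\cG_T\) with \(\pi_*(\cG_T\otimes\cR)\cong\cM_T\). By \((\ast)\), it is a vector bundle of rank \(2^{g-\dim T}\). It varies algebraically with \(T\), since Morita equivalence commutes with base change.

\begin{lemma}\label{lem:GT}
We have \(h^0(\cG_T\otimes\cR)=1\). The bundle \(\cG_T\) is simple, and its isomorphism class determines \(T\).
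\end{lemma}

\begin{proof}
The space \(\rH^0(\cM_T)=(M_T)_0\) is spanned by \(1\), and this section generates \(\cM_T\) over \(\cC\ell_0\). This proves the first two claims. Right multiplication by \(e_1\) is injective on \(M_T\). Hence \(T\) is the set of \(w\in V\) for which \(we_1\in\rH^0(\cC\ell_0(1))\) annihilates \(\rH^0(\cM_T)\).
\end{proof}

Part (2) of the next lemma is a form of Reid's description of the Jacobian \cite{Rei72}; see also \cite[\S4]{ES25}.

\begin{lemma}\label{lem:twist}
Let \(\eta\) be a line bundle of degree zero on \(\cC\).
\begin{enumerate}
\item If \(n\) is odd, right multiplication by \(e_i\) maps \(\cR(-1)\) isomorphically onto \(\cR(-z_i)\subset\cR\). Moreover, \(\eta\otimes\cR\cong\cR\).
\item If \(n\) is even, \(\eta\otimes\cR\) is the Raynaud bundle of some maximal isotropic subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element \(e_i\) is invertible away from \(z_i\). Near \(z_i\), it is the product of the local equation \(y\) and an invertible element. This gives the first claim, and hence \(\cR(z_i-z_j)\cong\cR\). The bundles \(\cO(z_i-z_j)\) generate \(\Pic^0(\cC)\).

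(2) The scheme of \(g\)-dimensional isotropic subspaces \(T\) is projective and nonempty, and its dimension is at least \(g(g+2)-g(g+1)=g\). Each \(\cG_T\) is a line bundle of degree zero, because \(\chi(\cM_T)=\chi(\cM_U)\). By Lemma~\ref{lem:GT}, the morphism \(T\mapsto\cG_T\) to \(\Pic^0(C)\) is injective. It is therefore surjective.
\end{proof}

\subsection{A nonvanishing theorem}

Let \(\kappa\) be the line bundle on \(\cC\) that corresponds to the even part of the shifted module \(M_U(-1)\). If \(n\) is odd, then \(\kappa=\cO_\cC(-1)\). If \(n\) is even, then
\[\pi_*(\kappa\otimes\cR)\cong\bigoplus_d\bigwedge\nolimits^{2d-1}W\otimes\cO_{\PP^1}(-d)\]
has degree \(\deg\cM_U-2^g\), so \(\deg\kappa=-1\).

Desale--Ramanan \cite{DR76} for even \(n\), and Casagrande \cite{Cas15} for odd \(n\), identified the variety of \((g-1)\)-dimensional isotropic subspaces with a moduli space of rank-two bundles. See \cite{LZ24} for a categorical approach. The next result uses this circle of ideas.

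\begin{proposition}\label{prop:nonvanishing}
If \(\cG\) is a rank-two bundle on \(\cC\) with \(\det\cG\cong\kappa\), then \(\rH^0(\cG\otimes\cR)\ne0\).
\end{proposition}

\begin{proof}
Write \(U=T_0\oplus ku\). By \((\ast)\), left multiplication by \(u\) gives an exact sequence
\[0\to M_U(-1)\to M_{T_0}\to M_U\to0 .\]
Thus \(\cG_{T_0}\) is an extension of \(\cO_\cC\) by \(\kappa\), and its determinant is \(\kappa\).

Let \(Y\) be an irreducible component through \(T_0\) of the variety of \((g-1)\)-dimensional isotropic subspaces. Counting equations on the Grassmannian gives
\[
\dim Y\ge(g-1)(n-g+1)-g(g-1)=\begin{cases}3g-3,&n\text{ even},\\2g-2,&n\text{ odd}.\end{cases}
\]
We claim that \(\det\cG_T\cong\kappa\) for all \(T\in Y\). For odd \(n\), this holds because degree and type are constant in families. For even \(n\), the variety \(Y\) is isomorphic to the moduli space of stable rank-two bundles on \(C\) with a fixed determinant of odd degree \cite[Theorem~1]{DR76}. It is therefore unirational, and every morphism \(Y\to\Pic(C)\) is constant.

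Let \(\mathfrak B\) be the stack of rank-two bundles \(\cG\) together with an isomorphism \(\det\cG\cong\kappa\). For even \(n\), it is irreducible of dimension \(3g-3\). For odd \(n\), all such bundles have type \(0\), so \(\mathfrak B\) is irreducible of dimension \(1-\chi(\cG,\cG)=2g-2\) by \S\ref{ssec:root}. By Lemma~\ref{lem:GT}, the bundles \(\cG_T\) for \(T\in Y\) are pairwise nonisomorphic points of \(\mathfrak B\) with finite stabilizers. Since \(\dim Y\ge\dim\mathfrak B\), they are dense in \(\mathfrak B\). Each satisfies \(h^0(\cG_T\otimes\cR)=1\), and semicontinuity finishes the proof.
\end{proof}

\begin{corollary}\label{cor:obstruction}
If \(\cF\) is orthogonal of rank two or three, then \(\rH^0(\bigwedge^2\cF\otimes\kappa^{-1})=0\).
\end{corollary}

\begin{proof}
A nonzero map \(\kappa\to\bigwedge^2\cF\) is decomposable at the generic point. Hence it factors through \(\det\cF'\) for a rank-two subbundle \(\cF'\subset\cF\), and \(\det\cF'\cong\kappa(D)\) with \(D\) effective. Choose a line bundle quotient \(\cF'\to\cL\), and let \(\cG\) be the preimage of \(\cL(-D)\). Then \(\det\cG\cong\kappa\), so \(0\ne\rH^0(\cG\otimes\cR)\subset\rH^0(\cF\otimes\cR)\). This contradicts orthogonality.
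\end{proof}

\subsection{Frames}\label{ssec:frames}

The subspace \(U\) contains no \(e_i\), so it meets the radical of every \(b_p\) trivially. Thus \(b\) induces an exact sequence on \(\PP^1\),
\[0\to\cP\to W\otimes\cO\to U^*\otimes\cO(1)\to0 .\]
The bundle \(\cP\) has rank \(n-2g\) and degree \(-g\), and \(\rH^0(\cP^*)=W^*\).

Call a point \(c\in\cC\) \textbf{admissible} if it is a stacky point (for odd \(n\)) or is not a Weierstrass point (for even \(n\)). To each admissible \(c\), with \(p=\pi(c)\), we attach a vector \(w_c\in V\setminus U\) with the following property.
\begin{quote}
\((\ast\ast)\) The subspace \(U+kw_c\) is \(b_p\)-isotropic. A local section of \(\pi_*\cR=\cM_U\) lies in \(\pi_*\cR(-c)\) if and only if its image in \(\Cl_p/(U+kw_c)\Cl_p\) is zero.
\end{quote}

For odd \(n\), take \(w_{z_i}=e_i\). Property \((\ast\ast)\) follows from Lemma~\ref{lem:twist}(1), since \(e_i\) anticommutes with all of \(V\) in \(\Cl_{p_i}\). The image of \(e_i\) spans \(\cP|_{p_i}\). Hence these images lie on the rational normal curve of degree \(g\) defined by \(\cP\), and any \(m=g+1\) of them form a basis of \(W\).

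For even \(n\), the form induced by \(b\) on \(\cP\) has a discriminant of degree \(2g+2\), which vanishes at each \(p_i\). Its isotropic lines therefore form a smooth double cover \(C'\subset\PP\cP\) branched at the \(p_i\). Let \(p\) have two preimages \(c,c'\in C\), and let \(w\in V\) represent an isotropic line of \(\cP|_p\). The even part of \(\Cl_p/(U+kw)\Cl_p\) is a quotient of dimension \(2^g\) of \(\cM_U|_p=\cR|_c\oplus\cR|_{c'}\). The two summands are simple modules with different central characters, so this quotient is one of them. Its central character defines a morphism \(C'\to C\) over \(\PP^1\), necessarily an isomorphism. This defines \(w_c\) and proves \((\ast\ast)\).

Still for even \(n\), let \(\cH\) be the restriction of \(\cO_{\PP\cP}(1)\) to \(C'\cong C\). The curve \(C'\) is cut out by a section of \(\cO_{\PP\cP}(2)\otimes\cO_{\PP^1}(1)\), so \(\deg\cH=2g+1\). The map \(W^*\to\rH^0(\cH)\) is injective, since the two isotropic lines span a general fiber of \(\cP\). By Riemann--Roch, it is bijective.

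\begin{definition}
A \textbf{frame} is a set of \(m\) admissible points \(c_1,\dots,c_m\), with distinct images in \(\PP^1\), such that the vectors \(w_{c_j}\) project to a basis of \(W\).
\end{definition}

For odd \(n\), any \(g+1\) stacky points form a frame. For even \(n\), a set of \(g+2\) admissible points with distinct images is a frame if and only if
\begin{equation}\label{eq:frame}
\rH^0\bigl(\cH(-c_1-\dots-c_{g+2})\bigr)=0 .
\end{equation}

For odd \(n\), the next lemma is contained in \cite[Theorem~8.3]{JLM26}. The proof below covers both parities.

\begin{lemma}\label{lem:splitting}
Let \(c_1,\dots,c_m\) be a frame, and put \(a_j=\pi(c_j)\). There is an isomorphism
\[\pi_*\cR\cong\bigoplus_{I\subset\{1,\dots,m\},\ |I|\text{ even}}\cO_{\PP^1}(-|I|/2)\]
under which, for each \(j\), the subsheaf \(\pi_*\cR(-c_j)\) consists of the tuples \((f_I)\) with \(f_I(a_j)=0\) whenever \(j\notin I\).
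\end{lemma}

\begin{proof}
Write \(w_j=w_{c_j}\). We enlarge \(V\) so that these vectors can be made to anticommute. Set \(V'=V\oplus\bigoplus_jku_j\) and \(U'=U\oplus\bigoplus_jku_j\). Extend \(b\) to \(V'\) by requiring that \(U'\) be isotropic, that \(b(u_j,w_j)=0\), and that for \(i\ne j\) the linear form \(b(u_j,w_i)\) vanish at \(a_i\) and agree with \(-b(w_j,w_i)\) at \(a_j\). Let \(\Cl'\) be the Clifford algebra of \(V'\), and put \(w_j'=w_j+u_j\).

For \(i\ne j\), the linear form \(b(w_i',w_j')\) vanishes at \(a_i\) and at \(a_j\), so it is zero. Thus the \(w_j'\) anticommute. Also, \(U'+kw_j'=U'+kw_j\) is \(b_{a_j}\)-isotropic. By \((\ast)\), the natural maps
\[
M_U\to\Cl'/U'\,\Cl',\qquad
\Cl_{a_j}/(U+kw_j)\Cl_{a_j}\to\Cl'_{a_j}/(U'+kw_j')\Cl'_{a_j}
\]
are isomorphisms, and the monomials \(w_I'\) form an \(S\)-basis of the first target. In the second target, the monomials with \(j\in I\) vanish and the others form a basis. Now apply \((\ast\ast)\).
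\end{proof}

\section{Orthogonality criterion}\label{sec:criterion}

We produce orthogonal bundles from cycles of line bundles.

\begin{definition}
For line bundles \(\cL,\cL'\) on \(\cC\), write \(\cL\rightsquigarrow\cL'\) if cup product with some class in \(\Ext^1(\cL,\cL')\) is an injection
\[\rH^0(\cL\otimes\cR)\longrightarrow\rH^1(\cL'\otimes\cR).\]
\end{definition}

\begin{proposition}\label{prop:cycle}
Let \(r\ge2\), and suppose that \(\cL_1\rightsquigarrow\cL_2\rightsquigarrow\dots\rightsquigarrow\cL_r\rightsquigarrow\cL_1\). Then \(\cF_0=\bigoplus_a\cL_a\) deforms, with constant determinant, to a bundle \(\cF\) with \(\rH^0(\cF\otimes\cR)=0\).
\end{proposition}

\begin{proof}
Let \(\varepsilon\in\Ext^1(\cF_0,\cF_0)\) be the sum of the \(r\) given classes. It is traceless. Cup product with \(\varepsilon\) is injective on \(\rH^0(\cF_0\otimes\cR)\), because it maps distinct summands injectively to distinct summands.

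The stack of bundles with fixed determinant is smooth. Hence \(\varepsilon\) is the Kodaira--Spencer class of a family with constant determinant over a smooth pointed curve \((B,0)\). Suppose that \(\cF_\beta\otimes\cR\) has a nonzero section for every \(\beta\in B\). Then the family has a nonzero section over a neighborhood of \(0\). After dividing by a power of a local parameter, its restriction to \(\cF_0\otimes\cR\) is nonzero. This restriction extends to first order, so its cup product with \(\varepsilon\) vanishes. This is a contradiction.
\end{proof}

For a sum \(D\) of \(|D|\) distinct admissible points, set
\[\cL_D:=\pi^*\cO_{\PP^1}(|D|-1)\otimes\cO_\cC(-D).\]
Its degree is \(|D|-2\) for even \(n\), and \(|D|/2-1\) for odd \(n\). The Vandermonde specialization in the next proof is adapted from the rank-two computation in \cite[\S10.2]{JLM26}.

\begin{proposition}\label{prop:link}
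If \(D+D'\) is a frame and \(|D|\), \(|D'|\) differ by at most one, then \(\cL_D\rightsquigarrow\cL_{D'}\).
\end{proposition}

\begin{proof}
Write \(D=\sum_{j\in J}c_j\) and \(D'=\sum_{j\in J'}c_j\), where \(J\sqcup J'=\{1,\dots,m\}\). Choose an affine coordinate \(x\) on \(\PP^1\) in which all \(a_j=\pi(c_j)\) are finite, and trivialize \(\cO_{\PP^1}(1)\) on this chart. For scalars \((\gamma_j)_{j\in J'}\), let
\[\cG\subset\pi^*\cO_{\PP^1}(|J'|-1)\oplus\cL_D\]
be the subsheaf of pairs \((\phi',\phi)\) such that \(\phi'-\gamma_j\phi\) vanishes at \(c_j\) for all \(j\in J'\). It is an extension of \(\cL_D\) by \(\cL_{D'}\). It suffices to show that \(\rH^0(\cG\otimes\cR)\to\rH^0(\cL_D\otimes\cR)\) is zero for general \(\gamma\).

By Lemma~\ref{lem:splitting}, a section of \(\cG\otimes\cR\) consists of a pair of polynomials \((f_I',f_I)\) for each even subset \(I\). If \(|I|=2d\), these satisfy \(\deg f_I<|J|-d\) and \(\deg f_I'<N:=|J'|-d\), together with
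\[
f_I(a_j)=0\quad(j\in J\setminus I),\qquad f_I'(a_j)=\gamma_jf_I(a_j)\quad(j\in J'\setminus I).
\]
Note that \(N\ge0\), since \(|J'|\ge\lfloor m/2\rfloor\). The first set of equations gives \(f_I=Ph\), where \(P=\prod_{j\in J\setminus I}(x-a_j)\) and \(\deg h<e:=|J\cap I|-d\). If \(e\le0\), then \(f_I=0\).

If \(e>0\), the second set consists of \(|J'\setminus I|=N+e\) linear equations in the \(N+e\) coefficients of \(f_I'\) and \(h\). For \(\gamma_j=a_j^N/P(a_j)\), they say that \(f_I'-x^Nh\), which has degree less than \(N+e\), has \(N+e\) roots. This forces \(f_I'=h=0\). The determinant of the system is therefore a nonzero polynomial in \(\gamma\). A general \(\gamma\) gives \(f_I=0\) for all \(I\) at once.
\end{proof}

\section{Existence of orthogonal bundles}\label{sec:existence}

\subsection{Even-dimensional quadrics}

Here \(n=2g+2\). Consider the translate of the theta divisor
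\[\Theta:=\{\xi\in\Pic^{g-2}(C):\rH^0(\xi\otimes\kappa^{-1})\ne0\}.\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let \(\Delta_r\subset\Pic^{r(g-2)/2}(C)\) be the set of determinants of orthogonal bundles of rank \(r\). By Corollary~\ref{cor:obstruction}, \(\Delta_2\cap\Theta=\emptyset\).

By Lemma~\ref{lem:twist}(2), \S\ref{ssec:frames} and Proposition~\ref{prop:link} apply to \(\eta\otimes\cR\) for every \(\eta\in\Pic^0(C)\). Let \(\cH_\eta\) be the corresponding line bundle of degree \(2g+1\), and define another translate of the theta divisor by
\[\Theta_\eta:=\{\xi\in\Pic^{g-2}(C):\rH^0(\xi\otimes\eta^{-2}\otimes\cH_\eta\otimes\pi^*\cO(-g))\ne0\}.\]
Suppose that \(D+D'\) consists of \(g+2\) admissible points with distinct images, and that \(|D|\) and \(|D'|\) differ by at most one. Since \(\cL_D\otimes\cL_{D'}=\pi^*\cO(g)(-D-D')\), criterion \eqref{eq:frame} and Proposition~\ref{prop:link} give
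\begin{equation}\label{eq:eta}
\eta^2\otimes\cL_D\otimes\cL_{D'}\notin\Theta_\eta
\quad\Longrightarrow\quad
\eta\otimes\cL_D\rightsquigarrow\eta\otimes\cL_{D'}\rightsquigarrow\eta\otimes\cL_D .
\end{equation}

\textbf{Case 1.} \(r=2\).

The bundles \(\cL_D\otimes\cL_{D'}\) cover a dense open subset \(\Omega\subset\Pic^{g-2}(C)\). By \eqref{eq:eta} and Proposition~\ref{prop:cycle},
\[(\eta^2\otimes\Omega)\setminus\Theta_\eta\subset\Delta_2 .\]
In particular, \(\Theta\cap(\eta^2\otimes\Omega)\subset\Theta_\eta\). For general \(\eta\), the left side is a nonempty open subset of \(\Theta\). Both divisors are irreducible, so \(\Theta_\eta=\Theta\) for general \(\eta\). Any given \(\xi\notin\Theta\) lies in \(\eta^2\otimes\Omega\) for general \(\eta\), and hence belongs to \(\Delta_2\).

\textbf{Case 2.} \(r=3\), so that \(g\) is even.

Fix \(\xi\) of degree \(3(g-2)/2\). Take general effective divisors \(D_1,D_2,D_3\) of degree \((g+2)/2\), and choose \(\eta\in\Pic^0(C)\) with
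\[\eta^3\otimes\cL_{D_1}\otimes\cL_{D_2}\otimes\cL_{D_3}\cong\xi .\]
For \(\{i,j,\ell\}=\{1,2,3\}\), put \(\xi_{ij}=\eta^2\otimes\cL_{D_i}\otimes\cL_{D_j}\). Then
\[\xi_{ij}^3\cong\xi^2\otimes\cL_{D_i}\otimes\cL_{D_j}\otimes\cL_{D_\ell}^{-2}.\]
Since \(\deg(D_i+D_j)\ge g\), each of \(\eta^3\) and \(\xi_{ij}^3\) is a dominant function of \((D_1,D_2,D_3)\). Cubing is finite, so it sends proper closed subsets to proper closed subsets. For general \(D_1,D_2,D_3\), we therefore have \(\Theta_\eta=\Theta\) and \(\xi_{ij}\notin\Theta\) for all \(i\ne j\). By \eqref{eq:eta}, the bundles \(\eta\otimes\cL_{D_i}\) form a cycle of length three. Proposition~\ref{prop:cycle} gives \(\xi\in\Delta_3\).

\textbf{Case 3.} \(r\ge4\).

By induction, \(\Delta_2\) and \(\Delta_{r-2}\) are dense open sets. For any \(\xi\) of degree \(r(g-2)/2\), the set \(\xi\otimes\Delta_2^{-1}\) therefore meets \(\Delta_{r-2}\). A direct sum then shows that \(\xi\in\Delta_r\).

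Finally, by Theorem~\ref{thm:dictionary}, the fiber over \(\xi\) is open in the moduli space of semistable bundles of rank \(r\) and determinant \(\xi\). That space is irreducible of dimension \((r^2-1)(g-1)\), and its stable locus is dense.
\end{proof}

\subsection{Odd-dimensional quadrics}

From now on, \(n=2g+1\). We first show that the conditions defining \(\Sigma_r\) are necessary.

\begin{proposition}\label{prop:necessary}
The type \(v\) of an orthogonal bundle \(\cF\) of rank \(r\) lies in \(\Sigma_r\).
\end{proposition}

\begin{proof}
The first two conditions in \eqref{eq:congruences} hold for the trace of any involution. If \(\cB\) is a subsheaf of \(\cR\), then \(\rH^0(\cF\otimes\cB)=0\). Thus \eqref{eq:RR} gives
\begin{equation}\label{eq:sub}
\chi(\cF\otimes\cB)=r\Bigl(\deg\cB-\frac g4\rank\cB\Bigr)+\frac14\,v\cdot v(\cB)\le0 .
\end{equation}
For \(\cB=\cO_\cC\), this says that \(\frac14(\sum v_i-rg)\) is a nonpositive integer. This proves the third condition in \eqref{eq:congruences}, as well as \(\sum v_i\le rg\).

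By \((\ast)\), the evaluation map \(W\otimes\cO_\cC\to\cR(1)\) is injective. By Lemma~\ref{lem:twist}(1), the section given by the image \(\overline e_i\in W\) of \(e_i\) vanishes at \(z_i\). The map therefore extends to an injection of
\[\cB_1:=W\otimes\cO_\cC+\sum_i\overline e_i\otimes\cO_\cC(z_i)\]
into \(\cR(1)\). Hence \(\cB=\cB_1(-z_1)\) embeds in \(\cR(1)(-z_1)\cong\cR\). It has rank \(g+1\), degree \(g/2\) and type \((g-1)(-1,1,\dots,1)\). Now \eqref{eq:sub} becomes
\[\tfrac{g-1}{4}\,(-v_1+v_2+\dots+v_n-rg)\le0 .\]
By Lemma~\ref{lem:twist}(1), both inequalities persist after any even number of sign changes of \(v\). Together they give \(\|v\|_1\le rg\). This excludes \(r=1\), for which \(\|v\|_1=2g+1\).

Suppose that \(r\in\{2,3\}\). The bundle \(\bigwedge^2\cF\otimes\kappa^{-1}\) has slope \((g-2)/2\), and its type has entries \((r-v_i^2)/2\). By \eqref{eq:RR},
\[
\chi\Bigl(\bigwedge\nolimits^2\cF\otimes\kappa^{-1}\Bigr)=\frac{r(2g+2-r)-\sum v_i^2}{8}
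=\begin{cases}(2g-\|v\|_1)/4,&r=2,\\(3g-\|v\|_1)/2,&r=3.\end{cases}
\]
Here we used \(v_i^2=2|v_i|\) for \(r=2\), and \(v_i^2=4|v_i|-3\) for \(r=3\). By Corollary~\ref{cor:obstruction}, this number is nonpositive. Therefore \(\|v\|_1=rg\).
\end{proof}

We say that \(v\in\Sigma_r\) is \textbf{realized} if it is the type of an orthogonal bundle of rank \(r\). The set \(\Sigma_2\) consists of the vectors with \(g\) entries \(\pm2\) and \(g+1\) zeros.

\begin{lemma}\label{lem:ranktwo}
Every \(v\in\Sigma_2\) is realized.
\end{lemma}

\begin{proof}
The \(g+1\) points \(z_i\) with \(v_i=0\) form a frame. Split it as \(D+D'\), with sizes differing by at most one. By Propositions~\ref{prop:cycle} and~\ref{prop:link}, the bundle \(\cL_D\oplus\cL_{D'}\), which has slope \((g-3)/4\), deforms to an orthogonal bundle. Its type is \((|v_i|)_i\). Since \(v\) has a zero entry, a twist of degree zero produces the required signs.
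\end{proof}

For \(v\in\Sigma_r\), define nonnegative integers
\[\alpha:=\#\{i:|v_i|\ge2\},\qquad\delta:=(rg-\|v\|_1)/2 .\]
Longer cycles realize the types that direct sums miss.

\begin{lemma}\label{lem:oddcycle}
If \(r\) is odd and \(\alpha+\delta\le g\), then \(v\in\Sigma_r\) is realized.
\end{lemma}

\begin{proof}
Here \(g\) is odd. We first construct a matrix of signs with rows \(\sigma_a\in\{\pm1\}^n\), indexed by \(a\in\ZZ/r\), such that \(\sum_a\sigma_a=v\) and consecutive rows agree in exactly \(g\) places. Say that a column has a \textbf{repeat} at \(a\) if its entries in rows \(a\) and \(a+1\) agree.

In each of the \(\alpha\) columns with \(|v_i|\ge3\), put the \((r-|v_i|)/2\) minority signs in pairwise nonadjacent rows. Such a column has \(|v_i|\) repeats. Next, choose \(\delta\) of the columns with \(|v_i|=1\), and fill each with \(v_i\) times the sequence \((+,+,-,-,+)\) followed by \((r-5)/2\) copies of \((-,+)\). This is possible because \(\delta=0\) when \(r=3\). Such a column has sum \(v_i\) and three repeats.

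Let \(N_a\) be the number of columns filled so far that have a repeat at \(a\). Then \(N_a\le\alpha+\delta\le g\), and
\[
\sum_a(g-N_a)=rg-\bigl(\|v\|_1-(n-\alpha)\bigr)-3\delta=n-\alpha-\delta .
\]
This is the number of unfilled columns, all of which have \(|v_i|=1\). Since \(r\) is odd, there is a column with sum \(v_i=\pm1\) and a single repeat at any prescribed position. Prescribe the position \(a\) for exactly \(g-N_a\) of the unfilled columns. This completes the matrix.

Consecutive rows differ in \(g+1\) places, an even number, so all row sums are congruent modulo \(4\). Their total is congruent to \(rg\), and \(r\) is odd. Hence each row sum is congruent to \(g\) modulo \(4\). Equivalently, the number \(\nu_a\) of minus signs in \(\sigma_a\) satisfies \(2\nu_a\equiv g+1\pmod4\). We may therefore define
\[\cL_a:=\pi^*\cO\Bigl(\frac{g-3+2\nu_a}{4}\Bigr)\otimes\cO_\cC\Bigl(-\sum_{i:\ \sigma_{a,i}=-1}z_i\Bigr),\]
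a line bundle of degree \((g-3)/4\) and type \(\sigma_a\).

Fix \(a\), and split the \(g+1\) stacky points where \(\sigma_a\) and \(\sigma_{a+1}\) differ into two halves \(D\) and \(D'\). The bundle \(\eta=\cL_a\otimes\cL_D^{-1}\) has degree zero. Comparing degrees and types gives \(\cL_{a+1}\cong\eta\otimes\cL_{D'}\). Since \(\eta\otimes\cR\cong\cR\), Proposition~\ref{prop:link} shows that \(\cL_a\rightsquigarrow\cL_{a+1}\). Proposition~\ref{prop:cycle} now yields an orthogonal bundle of type \(v\).
\end{proof}

\begin{proposition}\label{prop:sufficient}
Every \(v\in\Sigma_r\) is realized.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ranktwo} treats \(r=2\). For \(r=3\), we have \(\delta=0\) and \(\alpha=(g-1)/2\), so Lemma~\ref{lem:oddcycle} applies. Let \(r\ge4\). If \(r\) is odd, we may assume that \(\alpha+\delta>g\). By induction and direct sums, it suffices to find \(u\in\Sigma_2\) with \(v-u\in\Sigma_{r-2}\). The congruences for \(v-u\) hold automatically.

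\textbf{Case 1.} \(r=4\).

Suppose that \(v\) has \(\alpha_4\) entries \(\pm4\) and \(\alpha_2\) entries \(\pm2\). By \eqref{eq:congruences}, \(\alpha_2\) is even. Divide each entry \(\pm4\) equally between \(u\) and \(v-u\), and assign half of the entries \(\pm2\) to each. Finally, write \(g-\alpha_4-\alpha_2/2\ge0\) of the zero entries as \(2+(-2)\). There are enough zeros, since \(\alpha_2/2\le g\). Both \(u\) and \(v-u\) now have exactly \(g\) entries \(\pm2\).

\textbf{Case 2.} \(r=5\).

Let \(\beta\) be the number of entries \(\pm5\). Then \(\|v\|_1=n+2\alpha+2\beta\), so the assumption \(\alpha+\delta>g\) means that \(\beta<(g-1)/2\). Let \(K\) be a set of \((g-1)/2\) indices with the largest values of \(|v_i|\). Set \(v_i'=3\sgn v_i\) for \(i\in K\), and \(v_i'=\sgn v_i\) otherwise. Then \(\|v'\|_1=3g\), and \(u=v-v'\) has entries in \(\{0,\pm2\}\).

The vector \(u\) has at most \(g\) nonzero entries. Indeed, if \(|v_i|\ge3\) throughout \(K\), then \(\|u\|_1=\|v\|_1-3g\le2g\), and otherwise \(u\) is supported in \(K\). Changing the sign of \(v_i'\) at an index \(i\notin K\) with \(u_i=0\) creates one more entry \(\pm2\) in \(u\). The complement of \(K\) has more than \(g\) elements, so we can reach exactly \(g\) nonzero entries. Then \(u\in\Sigma_2\) and \(v'\in\Sigma_3\).

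\textbf{Case 3.} \(r\ge6\).

Choose \(g\) indices with the largest values of \(|v_i|\). At these indices, set \(u_i=2\) if \(v_i\ge0\) and \(u_i=-2\) if \(v_i<0\). Set \(u_i=0\) elsewhere. At most \(g\) entries of \(v\) are \(\pm r\), so \(|v_i-u_i|\le r-2\) for all \(i\).

It remains to check that \(\|v-u\|_1\le(r-2)g\). If \(\alpha\ge g\), then \(\|v-u\|_1=\|v\|_1-2g\). If \(\alpha<g\) and \(r\) is even, then \(v-u\) has at most \(g\) nonzero entries. If \(\alpha<g\) and \(r\) is odd, then
\[\|v-u\|_1=\|v\|_1-2\alpha=rg-2(\alpha+\delta)<(r-2)g .\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Part (1) follows from Theorem~\ref{thm:dictionary} and Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. The type is locally constant in families. Orthogonality is an open condition, so by \S\ref{ssec:root} the orthogonal bundles of a given rank and type form an open substack of a smooth irreducible stack. This proves (2).

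For (3), we compare the dimension of a component with that of its locus of extensions, as Casanellas and Hartshorne did for cubic surfaces \cite{CH12}. If the stable locus is nonempty, it is open of dimension \(1-\chi(\cF,\cF)\) in the good moduli space. By \eqref{eq:Euler}, this is the stated dimension.

\begin{lemma}\label{lem:decomposition}
If \(\cU_{r,v}\) contains no stable bundle, then there is a decomposition \((r,v)=(r',v')+(r'',v'')\), with \(v'\in\Sigma_{r'}\) and \(v''\in\Sigma_{r''}\), such that
\[x'\cdot x''\ge2g-3,\qquad\text{where } x'=v'/r',\quad x''=v''/r''.\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:dictionary}(3), every orthogonal bundle \(\cF\) of rank \(r\) and type \(v\) is then an extension \(0\to\cF'\to\cF\to\cF''\to0\) of nonzero orthogonal bundles. There are finitely many possibilities for their ranks and types. For each one, the stack of extensions has dimension
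\[-\chi(\cF',\cF')-\chi(\cF'',\cF'')-\chi(\cF'',\cF')=\dim\cU_{r,v}+\chi(\cF',\cF'').\]
Hence \(\chi(\cF',\cF'')\ge0\) for at least one of them, and \eqref{eq:Euler} gives the inequality.
\end{proof}

Suppose that \(\cU_{r,v}\) contains no stable bundle, and take \(x',x''\) as in the lemma. Then \(r\ge4\). The vectors \(x'\), \(x''\) and \(x=v/r\) lie in the polytope
\[\Pi=\{\zeta\in\mathbb R^{2g+1}:|\zeta_i|\le1,\ \|\zeta\|_1\le g\}.\]
On \(\Pi\) we have \(\zeta\cdot\zeta\le g\), with equality only if \(g\) entries of \(\zeta\) are \(\pm1\). By the Cauchy--Schwarz inequality, \(2g-3\le x'\cdot x''\le g\), so \(g\le3\). If \(g=3\), then \(x'=x''=x\) has three entries \(\pm1\), which is case (a).

Let \(g=2\), and assume that we are not in case (b). Then \(|x_i|+|x_j|\le1\) for \(i\ne j\), so \(x\cdot\zeta\le1\) for all \(\zeta\in\Pi\). Write \(x=\theta x'+(1-\theta)x''\), with \(\theta=r'/r\). As in Kac's treatment of the fundamental region \cite{Kac80}, we use the identity
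\[
x'\cdot x''+\theta(1-\theta)(x'-x'')\cdot(x'-x'')=(1-\theta)\,x\cdot x'+\theta\,x\cdot x''.
\]
The right side is at most \(1\), and \(x'\cdot x''\ge1\). Hence \(x'=x''=x\) and \(x\cdot x=1\). Up to signs and order, \(x_1\ge\dots\ge x_5\ge0\), and then
\[1=x\cdot x\le x_1^2+x_2(2-x_1).\]
If \(x_1<1/2\), the right side is at most \(2x_1<1\). If \(x_1\ge1/2\), it is at most \(1-(2x_1-1)(1-x_1)\), because \(x_2\le1-x_1\). So equality holds throughout, and \(x\) is \((1,0,0,0,0)\) or \((\frac12,\frac12,\frac12,\frac12,0)\). For these vectors, \(\rho x\in\Sigma_\rho\) if and only if \(4\mid\rho\). Thus \(r'\) and \(r''\) are multiples of \(4\), and we are in case (c).

Conversely, consider case (b). There is \(u\in\Sigma_2\) with \(u\cdot v>2r\). Let \(\cF'\) be an orthogonal bundle of rank two and type \(u\). By \eqref{eq:Euler}, \(\chi(\cF',\cF)>0\) for every orthogonal \(\cF\) of rank \(r\) and type \(v\). So \(\cF\) receives a nonzero map from a semistable bundle of the same slope and smaller rank, and it is not stable.

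In cases (a) and (c), we have \((r,v)=\ell(r_0,v_0)\) with \(\ell\ge2\) and \(v_0\in\Sigma_{r_0}\), where \(r_0=2\) and \(r_0=4\), respectively. The form \eqref{eq:Euler} vanishes on this ray. By what we have proved, \(\cU_{r_0,v_0}\) contains a one-dimensional family of stable bundles. Their direct sums show that the irreducible good moduli space of \(\cU_{r,v}\) has dimension at least \(\ell\). A nonempty stable locus would be an open subset of dimension one, so there is none. This completes the proof of Theorem~\ref{thm:B}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The components with \(r=2\) constructed in \cite{JLM26} are those whose types have \(g\) entries \(2\) and \(g+1\) zeros. Their twists of degree zero exhaust \(\Sigma_2\), which proves Conjecture~\ref{conj:JLM} and the first formula. For even \(r\ge4\), the congruence modulo \(4\) says that \(\|v/2\|_1\equiv rg/2\pmod2\), and this gives the third formula. For odd \(r\), write \(|v_i|=1+2d_i\). Then \(0\le d_i\le(r-1)/2\) and \(\sum d_i\le((r-2)g-1)/2\), with equality if \(r=3\). Exactly half of the \(2^{2g+1}\) choices of signs satisfy the congruence. This gives the other two formulas.
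\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The exceptions in Theorem~\ref{thm:B}(3) occur only for even \(r\ge4\). For such \(r\), one of the vectors \(0\) and \((2,0,\dots,0)\) lies in \(\Sigma_r\), and neither is an exception.
\end{proof}

\end{document}
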